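# Testing for Cross-Sectional Dependence in Panel Data Models with Latent Factors of Arbitrary Strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** We test whether the idiosyncratic errors of a panel are independent across units when the data also contain unobserved common factors. With $n$ units, $T$ periods and at most $K$ factors, our test controls its level in finite samples. The factors may have any strength and may depend on the errors. The errors need no moments and may have arbitrary stationary serial dependence. The test removes leading principal components from cross-product matrices, bounds their effect by interlacing, and is calibrated by time shifts. For sub-Gaussian errors with short memory, it has high power once the error covariance matrix is at squared Frobenius distance of order $Kn/T$ from every matrix that is diagonal plus rank $O(K)$. For fixed $K$, we show that this rate is minimax optimal at every ratio of $n$ to $T$. We also show that the factor $K$ cannot be improved by more than $\log^4(2K)$.

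## 1 Introduction

Panels of house prices, asset returns or national outputs are routinely modelled with a few common factors. One then wants to know whether the factors account for all dependence between units. If they do not, standard errors may be wrong, and what remains may reveal spatial or network effects. Pesaran and Xie (2021), for example, ask this question of house prices in 377 U.S. metropolitan areas.

The underlying model is
$$
Y_{it}=\gamma_i^\top F_t+\varepsilon_{it}\qquad(1\le i\le n,\ 1\le t\le T),\tag{1.1}
$$
where neither the factors $F_t$ nor the loadings $\gamma_i$ are observed. The null hypothesis is that the errors are independent across $i$. The obvious procedure is to estimate the factors and test the residuals. Juodis and Reese (2022) showed that this fails for the widely used CD statistic, which acquires a bias of order $\sqrt T$. A bias correction is available for strong factors. Weak factors are harder, because they cannot be estimated and yet produce the very correlations that the test looks for.

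This leaves two questions. Is there a test that is valid whatever the strength of the factors? And how much dependence can such a test detect when the network is unknown? We answer both.

1. We construct a test that has level $\alpha$ in finite samples, given only an upper bound $K$ on the number of factors and stationarity of the errors (Theorem 6.1).
2. The test detects all error covariance matrices that are separated from the factor model by order $Kn/T$ in squared Frobenius norm (Theorem 6.2).
3. For fixed $K$, no valid test does better by more than a constant. Linear growth in $K$ is necessary up to a logarithmic factor (Theorem 6.3).

### Literature review

Without latent factors, the standard diagnostics are the LM test of Breusch and Pagan (1980) and the CD test of Pesaran (2021). Hounyo, Kao and Kim (2026) give a recent LM test for serially correlated data. Cai and Ma (2013) show that $n/T$ is the optimal squared Frobenius separation for testing a known Gaussian covariance matrix.

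With latent factors, the closest work is Pesaran and Xie (2021). Their bias-corrected statistic CD\* is asymptotically normal and has local power against network alternatives. Its limit theorem for model (1.1) assumes a known number of strong factors, i.i.d. innovations and $n/T$ converging to a positive constant. Weak factors and serial correlation are addressed by additional arguments and simulations. The local power of CD\* depends on one weighted sum of the network links, which can vanish when the dependence is substantial. Juodis and Reese (2022) remove the bias by random weights and add a screening term for large correlations. Fan, Masini and Medeiros (2023) test the largest residual covariance under pervasive factors.

The likelihood ratio test of factor analysis needs $T>n$ and has a nonstandard limit at singular points (Drton, 2009). Sturma, Drton and Leung (2024) obtain asymptotic validity at such points by testing polynomial constraints in i.i.d. data. Finite-sample tests exist when the factors are observed (Bodnar and Reiß, 2016) or the loadings are known (Spector et al., 2024). We know of no earlier test that is valid uniformly over unobserved factors and loadings and attains the optimal separation rate.

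Several of our tools are borrowed. The calibration is the shift test of Harris (2020) and Yuan and Shou (2024). Unbiased estimation of the Frobenius norm of a covariance block appears in Li and Chen (2012), and interlacing is a standard device for counting factors (Onatski, 2010). Theorem 3.1 uses the maximal volume idea of Goreinov and Tyrtyshnikov (2001). It is an approximate, real-valued analogue of the comparison between average cut-rank and minimum rank in Nguyen and Oum (2020). The lower bound in $K$ combines a theorem of Onatski, Moreira and Hallin (2014) with moment matching as in Lepski, Nemirovski and Spokoiny (1999) and Cai and Low (2011).

### Structure of the paper

Sections 2 and 3 describe the model and the detectable alternatives. Sections 4 and 5 define the test and discuss its use. Section 6 states the main results, which are proved in the appendices.

### Notation

A matrix $X$ has singular values $s_1(X)\ge s_2(X)\ge\dots$, spectral norm $\|X\|$, Frobenius norm $\|X\|_F$ and nuclear norm $\|X\|_*$. We write $\langle X,X'\rangle=\operatorname{tr}(X^\top X')$, and $X_{A,B}$ for the submatrix with rows $A$ and columns $B$. The residual sum of squares after $j$ principal components is
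$$
R_j(X)=\sum_{i>j}s_i(X)^2=\min_{\operatorname{rank}M\le j}\|X-M\|_F^2 .
$$
A *random split* $(A,B)$ assigns each unit to $A$ or $B$ by an independent fair coin. Splits are drawn independently of the data.

## 2 Model framework

In matrix form, (1.1) reads
$$
Y=L+E,\qquad \operatorname{rank}L\le K,\tag{2.1}
$$
where $K\ge1$ is a known upper bound and $E$ has columns $\varepsilon_t\in\mathbb R^n$. Nothing else is assumed about $L$. It may be deterministic or random, and it may depend on $E$. Individual effects and time effects each count as one factor. The null hypothesis is:

**($H_0$)** The processes $(\varepsilon_{it})_{t\in\mathbb Z}$, $1\le i\le n$, are independent, and each is strictly stationary.

The units may have different laws, scales and autocorrelations. Since $L$ may depend on $E$, the model also covers data from which $K'$ estimated factors have been removed, with $K$ replaced by $K+K'$.

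As alternatives we consider approximate factor models in the sense of Chamberlain and Rothschild (1983). There, $\Sigma=\operatorname{Var}(\varepsilon_t)$ has bounded eigenvalues but is not diagonal.

## 3 Identification

Not every non-diagonal $\Sigma$ can be detected. Let the $\varepsilon_t$ be i.i.d. Gaussian with $\Sigma=D+M$, where $D\succeq0$ is diagonal and $M\succeq0$ has rank at most $2K$. We can realize the errors as $E=E_0+L_1+L_2$, where $E_0$ satisfies $H_0$ and $L_1,L_2$ have rank at most $K$. For $L=-L_2$, the data then follow the null model. We therefore measure dependence by
$$
\Delta_j(\Sigma)=\inf\big\{\|\Sigma-D-M\|_F^2:\ D\text{ diagonal},\ \operatorname{rank}M\le j\big\},
$$
with $j$ a constant multiple of $K$.

The unknown diagonal makes $\Delta_j$ awkward to work with. Our first result shows that one random off-diagonal block captures it, with constants free of $n$. Let $\Sigma^{\rm off}$ denote $\Sigma$ with its diagonal set to zero.

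**Theorem 3.1.** *Let $\Sigma$ be a symmetric $n\times n$ matrix and $(A,B)$ a random split.*

*(a) For every $j\ge0$,*
$$
\Delta_j(\Sigma)\ \ge\ 4\,\mathbb E R_j(\Sigma_{A,B})\ \ge\ \|\Sigma^{\rm off}\|_F^2-4j\|\Sigma^{\rm off}\|^2 .
$$

*(b) Suppose that $\Delta_J(\Sigma)\ge J\tau^2$ for an integer $J\ge1$ and some $\tau>0$. Then, with probability at least $1-384/J$,*
$$
R_j(\Sigma_{A,B})\ge (J/96-j)\,\tau^2\qquad\text{for all }j\ge0 .
$$

## 4 Testing

### 4.1 A general testing strategy

Suppose first that $E$ is observed. Split the units into two groups and compute a statistic $\theta_0$ that measures the dependence between them. Then recompute it after shifting the second group in time, which gives values $\theta_h$. Under $H_0$, the sequence $(\theta_h)$ is stationary, so $\theta_0$ is unlikely to be among its largest terms.

Since $E$ is unobserved, we choose a statistic that can be bounded from the data. It suffices to have a lower bound on $\theta_0$ and upper bounds on the other $\theta_h$ that hold for every $L$ of rank at most $K$.

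### 4.2 Definition of the test

Fix $\alpha\in(0,1)$, put $m=\lceil1/\alpha\rceil-1$, and choose an integer $\ell\ge1$ with
$$
T\ge2(4m+1)\ell.\tag{4.1}
$$

#### Step 1: Splitting of units and periods

Draw a random split $(A,B)$. If one group is empty, do not reject. Let $w=\lfloor(T-(4m+1)\ell)/2\rfloor$, so that $w\ge T/8$, and define the windows
$$
I_1=\{m\ell+1,\dots,m\ell+w\},\qquad I_2=I_1+w+(2m+1)\ell .
$$
For $|h|\le m$, the shifted windows $I_a+h\ell$ lie in $\{1,\dots,T\}$. Every shift of $I_1$ ends more than $\ell$ periods before any shift of $I_2$ begins.

#### Step 2: Computation of cross-products

For an $n\times T$ matrix $X$ and $a=1,2$, write $X_a=X_{A,I_a}$ and $X_{a,h}=X_{B,I_a+h\ell}$. Put
$$
\big(P_h(X),Q_h(X)\big)=
\begin{cases}
\big(X_1^\top X_2,\ X_{1,h}^\top X_{2,h}\big)&\text{if }n\ge T,\\[2pt]
\big(X_1X_{1,h}^\top,\ X_2X_{2,h}^\top\big)&\text{if }n<T,
\end{cases}
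$$
and $W_h^\pm(X)=P_h(X)\pm Q_h(X)$.

#### Step 3: Removal of the factors

With $q=4K$, compute
$$
\underline\theta_0=R_{3q}\big(W_0^+(Y)\big)-R_q\big(W_0^-(Y)\big),\qquad
\overline\theta_h=R_q\big(W_h^+(Y)\big)-R_{3q}\big(W_h^-(Y)\big).
$$

#### Step 4: Calibration

Reject $H_0$ if $\widehat p\le\alpha$, where
$$
\widehat p=\frac{1+\#\{h:\ 1\le|h|\le m,\ \overline\theta_h\ge\underline\theta_0\}}{m+1}.
$$

### 4.3 Heuristic idea behind the test

In both cases of Step 2,
$$
\|W_h^+(E)\|_F^2-\|W_h^-(E)\|_F^2=4\,\big\langle E_1E_{1,h}^\top,\ E_2E_{2,h}^\top\big\rangle.\tag{4.2}
$$
For short-memory errors of unit scale, this has mean $4w^2\|\Sigma_{A,B}\|_F^2$ at $h=0$ and mean zero at $h\ne0$. Near the null, its standard deviation is of order $nT$.

The factors change $W_h^\pm$ by a matrix of rank at most $q$, so they displace its singular values by at most $q$ positions, however strong they are. Step 2 sums over the longer dimension of the panel, which makes each squared noise singular value $O(nT)$. Discarding $O(K)$ of them costs $O(KnT)$. The signal wins once $\|\Sigma_{A,B}\|_F^2$ exceeds a multiple of $Kn/T$.

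## 5 Implementation

The test needs $2(2m+1)$ singular value decompositions of matrices whose sides are at most $\min\{n,T\}$. Its cost is $O(m\,nT\min\{n,T\})$.

The choice of $\ell$ has no effect on validity. For power, $\ell$ should exceed the memory of the errors, and the largest value allowed by (4.1) changes only constants. Overstating $K$ likewise preserves validity.

## 6 Theoretical results

### 6.1 Level of the test

**Theorem 6.1 (Finite-sample validity).** *Under (2.1), (4.1) and $H_0$, we have $\mathbb P(\widehat p\le\alpha)\le\alpha$.*

The result extends to regressions with interactive effects as in Pesaran (2006).

**Corollary 6.1.** *Let $Y_{it}=\beta^\top x_{it}+\gamma_i^\top F_t+\varepsilon_{it}$ and $x_{it}=\Gamma_iF_t+v_{it}$, with $F_t\in\mathbb R^K$ and any number of regressors. Suppose that, given all factors and loadings, the processes $(\varepsilon_{it},v_{it})_t$ are independent across $i$ and strictly stationary. Let $\widehat\beta$ be any estimator computed from group $A$ alone. Then the test applied to $Y_{it}-\widehat\beta^\top x_{it}$ has level $\alpha$.*

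### 6.2 Assumptions for the analysis of power

We allow for a small remainder and write $Y=L+E+G$ with $\operatorname{rank}L\le K$. The matrices $L$ and $G$ may depend on $E$ and on the split. For constants $\sigma>0$, $\kappa\ge1$ and $\delta\in(0,1)$, we assume:

**(M1)** $\operatorname{vec}(E)=\Xi z$ with $\|\Xi\|\le\sigma$. The finite vector $z$ has independent entries with mean zero, variance one and sub-Gaussian norm at most $\kappa$.

**(M2)** $\operatorname{Var}(\varepsilon_t)=\Sigma$ for all $t$. For every $u$, the collections $(\varepsilon_t)_{t\le u}$ and $(\varepsilon_t)_{t\ge u+\ell}$ are independent.

**(M3)** $\mathbb P(\|G\|_F>\kappa\sigma)\le\delta/4$.

Condition (M1) bounds the eigenvalues of the space-time covariance matrix by $\sigma^2$. Condition (M2) admits vector moving averages of order $\ell-1$, which may be proportional to $T$. The remainder $G$ can absorb the tail of a moving average with geometrically decaying coefficients, provided $\ell$ is a large multiple of $\log(nT)$. For $\kappa$ large enough, it can also absorb the terms $(\beta-\widehat\beta)^\top v_{it}$ when $\widehat\beta$ has fixed dimension and converges at rate $(nT)^{-1/2}$.

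### 6.3 Power of the test

**Theorem 6.2 (Separation rate).** *There is an integer $C_0$, depending only on $\alpha$, $\delta$ and $\kappa$, with the following property. If (4.1) and (M1)–(M3) hold and*
$$
\Delta_{C_0K}(\Sigma)\ \ge\ C_0\,\sigma^4\,\frac{Kn}{T},\tag{6.1}
$$
*then $\mathbb P(\widehat p\le\alpha)\ge1-\delta$.*

**Remark 6.1.** By Theorem 3.1(a), condition (6.1) holds whenever
$$
\|\Sigma^{\rm off}\|_F^2\ge C_0K\big(\sigma^4n/T+4\|\Sigma^{\rm off}\|^2\big).
$$
The signs and locations of the correlations play no role.

**Remark 6.2.** Pesaran and Xie (2021) consider $\varepsilon_t=\operatorname{diag}(\sigma_i)(I+\rho\mathcal N)z_t$, where the network matrix $\mathcal N$ has zero diagonal and bounded norm, and the $\sigma_i$ are bounded above and below. Suppose that the innovations are sub-Gaussian and $\|\mathcal N+\mathcal N^\top\|_F^2\ge cn$, as for a symmetric network with bounded degrees, no isolated units and weights $\pm1$. For small $|\rho|$, we have $\|\Sigma^{\rm off}\|_F^2\asymp\rho^2n$ and $\|\Sigma^{\rm off}\|=O(|\rho|)$. The test thus detects $|\rho|\ge C\sqrt{K/T}$ once $n\ge CK$.

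This is the local rate of CD\*, now obtained for all factor strengths, all ratios $n/T$ and links of either sign. CD\* can still be more powerful in its own direction, for instance against many small links of the same sign.

### 6.4 Lower bounds

The lower bounds hold already for i.i.d. Gaussian columns with exogenous factors. Let $\mathcal P_0$ contain the laws under which the columns of $Y$ are i.i.d. $N(0,\sigma^2I+\Gamma\Gamma^\top)$, with $\sigma>0$ and $\Gamma\in\mathbb R^{n\times K}$. For $r>0$, let $\mathcal A_j(r)$ contain those under which they are i.i.d. $N(0,\Sigma+\Gamma\Gamma^\top)$, with $\Sigma\succ0$ and $\Delta_j(\Sigma)\ge r\|\Sigma\|^2$. Theorem 6.2, with $\kappa=2$, gives power $1-\delta$ on $\mathcal A_{C_0K}(C_0Kn/T)$.

**Theorem 6.3 (Optimality).** *For every $\eta\in(0,1)$ there is a constant $c>0$, depending only on $\eta$, such that the following holds for all possibly randomized tests $\phi$ of level $\alpha$ on $\mathcal P_0$.*

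*(a) For all $j\ge0$, $T\ge1$ and $n\ge4j+4$,*
$$
\inf_{\mathcal A_j(cn/T)}\mathbb E\phi\le\alpha+\eta .
$$

*(b) Let $K$ and $j$ be fixed and $n/T\to\omega\in(0,\infty)$. With $r_n=cKn/\{T\log^4(2K)\}$,*
$$
\limsup_{n\to\infty}\ \inf_{\mathcal A_j(r_n)}\mathbb E\phi\le\alpha+\eta .
$$

**Remark 6.3.** For fixed $K$, Theorems 6.2 and 6.3(a) identify $n/T$ as the minimax rate. It coincides with the rate of Cai and Ma (2013) for a known null covariance matrix. Part (b) shows that weak factors nevertheless have a price that is nearly linear in their number. Since $j$ is arbitrary, this price is not caused by the identification failure of Section 3.

## 7 Concluding remarks

Cross-sectional independence can be tested at the optimal rate without estimating the factors or restricting their strength. The results have three limitations.

### Constants

The test is conservative, and we have not optimized $C_0$. Condition (6.1) can hold only if $n$ and $T$ are large multiples of $K$. We report no simulations and do not claim that the test improves on CD\* in short panels with strong factors.

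### Dependence on the number of factors

The upper and lower bounds differ by $\log^4(2K)$, and the lower bound in $K$ is proved only when $n/T$ converges.

### Scope of the hypotheses

Stationarity excludes deterministic changes in the error variances. The power guarantee is designed for network dependence and is uninformative when many strong factors are omitted, because $\sigma$ is then large.

# Technical Appendices

## Appendix A: Proof of Theorem 3.1

Each ordered pair of distinct units lies in $A\times B$ with probability $1/4$. For diagonal $D$ and $M$ of rank at most $j$, this gives
$$
4\,\mathbb ER_j(\Sigma_{A,B})\le4\,\mathbb E\|(\Sigma-M)_{A,B}\|_F^2\le\|\Sigma-D-M\|_F^2 .
$$
Moreover, $R_j(\Sigma_{A,B})\ge\|\Sigma_{A,B}\|_F^2-j\|\Sigma^{\rm off}\|^2$. Taking expectations proves (a). For (b), we rescale so that $\tau=1$.

### Step 1: Properties of the effective rank

For a matrix $X$ with rows $x_i^\top$, define
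$$
\psi(X)=\sum_i\frac{s_i(X)^2}{1+s_i(X)^2},\qquad \lambda_i=x_i^\top(I+X^\top X)^{-1}x_i\in[0,1),
$$
so that $\sum_i\lambda_i=\psi(X)$. Let $X_{-i}$ be $X$ without row $i$. We use four facts.

1. $\psi(X)\le j+R_j(X)$ for every $j$.
2. At most $2\psi(X)$ singular values exceed one. The squares of the others sum to at most $2\psi(X)$.
3. $\det(I+X_{-i}^\top X_{-i})=(1-\lambda_i)\det(I+X^\top X)$, and $0\le\psi(X)-\psi(X_{-i})\le\lambda_i$.
4. $\psi$ is subadditive when the rows are partitioned into blocks.

Facts 1 and 2 are immediate, and the identity in Fact 3 is the matrix determinant lemma. For the inequality in Fact 3, put $H=I+X_{-i}^\top X_{-i}\succeq I$. The Sherman–Morrison formula gives
$$
\psi(X)-\psi(X_{-i})=\frac{x_i^\top H^{-2}x_i}{1+x_i^\top H^{-1}x_i}\le\frac{x_i^\top H^{-1}x_i}{1+x_i^\top H^{-1}x_i}=\lambda_i .
$$
Fact 4 holds because $\lambda_i$ can only increase when other rows are deleted. Since $\psi(X)=\psi(X^\top)$, the same statements hold for columns.

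### Step 2: Analysis of a split of maximal volume

Choose a split $(A^*,B^*)$ that maximizes $\det(I+XX^\top)$, where $X=\Sigma_{A^*,B^*}$. Both groups are nonempty, because $\Sigma$ is not diagonal. Write $\psi^*=\psi(X)$. We claim that
$$
\psi^*\ge J/12.\tag{A.1}
$$

Fix $i\in A^*$ and let $c_i=\Sigma_{A^*\setminus\{i\},\,i}$. Moving $i$ to $B^*$ replaces $X$ by $[X_{-i}\ \ c_i]$. By Fact 3 and the determinant lemma, this multiplies the determinant by
$$
(1-\lambda_i)\big\{1+c_i^\top(I+X_{-i}X_{-i}^\top)^{-1}c_i\big\}.
$$
By maximality,
$$
c_i^\top(I+X_{-i}X_{-i}^\top)^{-1}c_i\le\lambda_i/(1-\lambda_i).\tag{A.2}
$$
Let $y_i\in\mathbb R^{A^*}$ have entry zero at $i$ and equal $(I+X_{-i}X_{-i}^\top)^{-1}c_i$ elsewhere. Put $\tilde c_i=(I+XX^\top)y_i$. Then $\tilde c_i$ agrees with $c_i$ off coordinate $i$, and $\tilde c_i^\top(I+XX^\top)^{-1}\tilde c_i$ equals the left side of (A.2). In particular, the matrix $\tilde C$ with columns $\tilde c_i$ differs from $\Sigma_{A^*,A^*}$ by a diagonal matrix.

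Let $\Pi$ project onto the left singular vectors of $X$ whose singular values exceed one. Then $\operatorname{rank}\Pi\le2\psi^*$ and $I-\Pi\preceq2(I+XX^\top)^{-1}$. Hence (A.2) yields
$$
\|(I-\Pi)\tilde c_i\|^2\le4\lambda_i\qquad\text{whenever }\lambda_i\le1/2 .
$$
At most $2\psi^*$ columns have $\lambda_i>1/2$. Retain these columns, and replace every other column $\tilde c_i$ by $\Pi\tilde c_i$. The result has rank at most $4\psi^*$ and approximates $\tilde C$ with squared Frobenius error at most $4\psi^*$.

The same argument applies to $\Sigma_{B^*,B^*}$. By Fact 2, each of the two off-diagonal blocks has an approximation of rank at most $2\psi^*$ with squared error at most $2\psi^*$. Thus $\Sigma$ is within squared distance $12\psi^*$ of a diagonal matrix plus a matrix of rank at most $12\psi^*$. If (A.1) failed, we would have $\Delta_J(\Sigma)<J$, contrary to assumption.

### Step 3: Passage to a random split

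Let $f=\psi(\Sigma_{A^*\cap A,\,B^*\cap B})$. The matrix in this expression keeps each row and each column of $X$ independently with probability $1/2$. The split partitions $X$ into four blocks with the same distribution, so Fact 4 gives $\mathbb Ef\ge\psi^*/4\ge J/48$.

The Efron–Stein inequality states that $\operatorname{Var}f\le\sum_i\mathbb E(f-f_i)^2$ whenever $f_i$ does not depend on the $i$-th coin (Boucheron, Lugosi and Massart, 2013, Theorem 3.1). Take $f_i$ to be the value of $\psi$ with the row or column of unit $i$ deleted. By Fact 3, $\sum_i(f-f_i)^2\le2f$, so $\operatorname{Var}f\le2\,\mathbb Ef$. Chebyshev's inequality gives
$$
\mathbb P(f<J/96)\le8/\mathbb Ef\le384/J .
$$
Finally, Facts 1 and 3 yield $R_j(\Sigma_{A,B})\ge\psi(\Sigma_{A,B})-j\ge f-j$. ∎

## Appendix B: Proof of Theorem 6.1 and Corollary 6.1

### Step 1: Bounds on the unobserved statistic

The variational formula for $R_j$ shows that
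$$
R_{j+q}(X')\le R_j(X)\qquad\text{whenever }\operatorname{rank}(X-X')\le q.\tag{B.1}
$$
Each of $P_h$ and $Q_h$ is a product of two submatrices of its argument. The identity
$$
(U+U')(V+V')-UV=U'(V+V')+UV'
$$
shows that adding $L$ changes each product by a matrix of rank at most $2K$. Hence $W_h^\pm(Y)-W_h^\pm(E)$ has rank at most $q$, and (B.1) gives
$$
R_{3q}(W_h^\pm(Y))\le R_{2q}(W_h^\pm(E))\le R_q(W_h^\pm(Y)).
$$
Define $\theta_h=R_{2q}(W_h^+(E))-R_{2q}(W_h^-(E))$. Then $\underline\theta_0\le\theta_0$ and $\theta_h\le\overline\theta_h$ for every realization. Consequently,
$$
(m+1)\,\widehat p\ \ge\ \#\{|h|\le m:\ \theta_h\ge\theta_0\}.\tag{B.2}
$$

### Step 2: Analysis of the shifts

This step is the argument of Harris (2020). Condition on the split and on the errors of group $A$. The errors of group $B$ remain jointly stationary. Therefore $(\theta_{-u},\dots,\theta_{m-u})$ has the same law as $(\theta_0,\dots,\theta_m)$ for $0\le u\le m$.

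Put $k=\lfloor\alpha(m+1)\rfloor$. By (B.2), for each such $u$,
$$
\begin{aligned}
\mathbb P(\widehat p\le\alpha)&\le\mathbb P\big(\#\{-u\le h\le m-u:\theta_h\ge\theta_0\}\le k\big)\\
&=\mathbb P\big(\#\{0\le h\le m:\theta_h\ge\theta_u\}\le k\big).
\end{aligned}
$$
At most $k$ of the last $m+1$ events can occur together. Summing over $u$ gives $(m+1)\mathbb P(\widehat p\le\alpha)\le k$, which proves the theorem.

### Step 3: Extension to regressions

The residuals in Corollary 6.1 equal
$$
\{\gamma_i+\Gamma_i^\top(\beta-\widehat\beta)\}^\top F_t+\{\varepsilon_{it}+(\beta-\widehat\beta)^\top v_{it}\}.
$$
The first term forms a matrix of rank at most $K$. Condition on the split, the factors, the loadings and all variables of group $A$. Then $\widehat\beta$ is fixed, and the second term is jointly stationary in group $B$. Steps 1 and 2 use nothing else. ∎

## Appendix C: Proof of Theorem 6.2

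The test is invariant to rescaling $Y$, so we take $\sigma=1$. The letter $C$ denotes constants that depend only on $\alpha,\delta,\kappa$. In Steps 1–3 we condition on a split with nonempty groups.

Put $S_{a,h}=E_aE_{a,h}^\top$ and $\mu=w\,\Sigma_{A,B}$. By (M2), the matrices $S_{1,h}$ and $S_{2,h}$ are independent. Their mean is $\mu$ if $h=0$ and zero otherwise. Define
$$
\widetilde S_{a,h}=S_{a,h}-\mathbb ES_{a,h},\qquad Z_h^\pm=W_h^\pm(E)-\mathbb EW_h^\pm(E).
$$
All means $\mathbb EW_h^\pm(E)$ vanish, except that $\mathbb EW_0^+(E)=2\mu$ when $n<T$. Let $\mu^\circ$ be $\mu$ minus a best approximation of rank $4q$, so that $\|\mu^\circ\|_F^2=R_{4q}(\mu)$.

### Step 1: Analysis of the noise

**Proposition C.1.** *With probability at least $1-\delta/2$, the following bounds hold for all $|h|\le m$:*

1. $\|Z_h^\pm\|\le C\sqrt{nT}$;
2. $|\langle\widetilde S_{1,h},\widetilde S_{2,h}\rangle|\le CnT$;
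3. $|\langle X,\widetilde S_{1,0}+\widetilde S_{2,0}\rangle|\le C\sqrt T\,\|X\|_F$ *for* $X\in\{\mu,\mu^\circ\}$;
4. $\|E\|_F\le C\sqrt{nT}$.

The proof is given in Step 5. We work from now on under these bounds and $\|G\|_F\le\kappa$.

Let $\widehat Z_h^\pm=W_h^\pm(E+G)-\mathbb EW_h^\pm(E)$. Since $\|UV\|_*\le\|U\|_F\|V\|_F$,
$$
\|\widehat Z_h^\pm-Z_h^\pm\|_*\le4\|G\|_F\|E\|_F+2\|G\|_F^2\le C\sqrt{nT}.\tag{C.1}
$$
Bound 1 and the inequality $|\langle U,V\rangle|\le\|U\|\|V\|_*$ then give
$$
\|\widehat Z_h^\pm\|\le C\sqrt{nT},\qquad\big|\|\widehat Z_h^\pm\|_F^2-\|Z_h^\pm\|_F^2\big|\le CnT.\tag{C.2}
$$
As in Appendix B, $W_h^\pm(Y)-W_h^\pm(E+G)$ has rank at most $q$. By (B.1),
$$
\overline\theta_h\le\|W_h^+(E+G)\|_F^2-R_{4q}(W_h^-(E+G)),\tag{C.3}
$$
$$
\underline\theta_0\ge R_{4q}(W_0^+(E+G))-\|W_0^-(E+G)\|_F^2.\tag{C.4}
$$

### Step 2: Analysis of the shifted statistics

Let $h\ne0$. Use $R_{4q}(X)\ge\|X\|_F^2-4q\|X\|^2$ in (C.3). Together with (C.2), (4.2) and bound 2, this yields
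$$
\overline\theta_h\le4\langle\widetilde S_{1,h},\widetilde S_{2,h}\rangle+CKnT\le C_1KnT\tag{C.5}
$$
for a constant $C_1=C_1(\alpha,\delta,\kappa)$.

### Step 3: Analysis of the unshifted statistic

We show that, after enlarging $C_1$,
$$
\underline\theta_0\ge R_{4q}(\mu)-C_1KnT.\tag{C.6}
$$

Suppose first that $n\ge T$. The argument of Step 2, applied to (C.4), gives $\underline\theta_0\ge4\langle S_{1,0},S_{2,0}\rangle-CKnT$. By bounds 2 and 3,
$$
\langle S_{1,0},S_{2,0}\rangle\ge\|\mu\|_F^2-C\sqrt T\|\mu\|_F-CnT\ge\tfrac12\|\mu\|_F^2-CnT .
$$
Since $\|\mu\|_F^2\ge R_{4q}(\mu)$, this proves (C.6).

For $n<T$ we need the following lemma, also proved in Step 5.

**Lemma C.1.** *Let $X^\circ$ be $X$ minus a best approximation of rank $j$. For every $Z$ of the same size,*
$$
R_j(X+Z)\ge\tfrac12R_j(X)+2\langle X^\circ,Z\rangle+\|Z\|_F^2-17j\|Z\|^2 .
$$

Here $W_0^+(E+G)=2\mu+\widehat Z_0^+$ and $Z_0^\pm=\widetilde S_{1,0}\pm\widetilde S_{2,0}$. Apply the lemma with $X=2\mu$ and $j=4q$. With (C.4) and (C.2), we obtain
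$$
\underline\theta_0\ge2R_{4q}(\mu)+4\langle\mu^\circ,\widehat Z_0^+\rangle+4\langle\widetilde S_{1,0},\widetilde S_{2,0}\rangle-CKnT .
$$
By bound 3 and (C.1),
$$
4|\langle\mu^\circ,\widehat Z_0^+\rangle|\le C\sqrt{nT}\,\|\mu^\circ\|_F\le R_{4q}(\mu)+CnT .
$$
Bound 2 now gives (C.6).

### Step 4: Conclusion

Apply Theorem 3.1(b) with $J=C_0K$, $\tau^2=n/T$ and $j=4q=16K$. Choose $C_0$ such that $384/C_0\le\delta/4$ and $C_0/96-16>128\,C_1$. With probability at least $1-\delta/4$, the split satisfies
$$
R_{4q}(\mu)=w^2R_{16K}(\Sigma_{A,B})\ge\frac{T^2}{64}\Big(\frac{C_0}{96}-16\Big)\frac{Kn}{T}>2C_1KnT .
$$
In particular, both groups are nonempty. By (C.5) and (C.6), we then have $\underline\theta_0>\overline\theta_h$ for all $h\ne0$, so $\widehat p=1/(m+1)\le\alpha$. The exceptional events have total probability at most $\delta/4+\delta/2+\delta/4=\delta$.

### Step 5: Proof of intermediate results

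*Proof of Proposition C.1.* For a fixed square matrix $H$, let $\xi=\operatorname{vec}(E)^\top H\operatorname{vec}(E)=z^\top\Xi^\top H\Xi z$. The spectral and Frobenius norms of $\Xi^\top H\Xi$ are at most those of $H$. The Hanson–Wright inequality (Rudelson and Vershynin, 2013, Theorem 1.1) therefore gives
$$
\mathbb P\big(|\xi-\mathbb E\xi|>C(\|H\|_F\sqrt u+\|H\|u)\big)\le2e^{-u}\qquad(u>0).\tag{C.7}
$$
Integrating the tail yields $\operatorname{Var}\xi\le C\|H\|_F^2$.

For fixed $X$, the variable $\langle X,S_{a,h}\rangle$ is such a quadratic form. Its matrix $H$ is the Kronecker product of a partial shift matrix with $w$ ones and a zero-padded copy of $X$. Thus $\|H\|_F=\sqrt w\|X\|_F$ and $\|H\|=\|X\|$. In particular,
$$
\operatorname{Var}\langle X,S_{a,h}\rangle\le CT\|X\|_F^2.\tag{C.8}
$$
Chebyshev's inequality gives bound 3. Using independence, and applying (C.8) first conditionally on $\widetilde S_{2,h}$ and then entrywise, we get
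$$
\mathbb E\langle\widetilde S_{1,h},\widetilde S_{2,h}\rangle^2\le CT\,\mathbb E\|\widetilde S_{2,h}\|_F^2\le Cn^2T^2 .
$$
This gives bound 2. Bound 4 follows from $\mathbb E\|E\|_F^2\le nT$ and Markov's inequality.

For bound 1, recall that a $d_1\times d_2$ matrix $Z$ satisfies $\|Z\|\le2\max x^\top Zy$, where $(x,y)$ ranges over a fixed set of at most $9^{d_1+d_2}$ pairs of unit vectors.

- If $n<T$, then $d_1+d_2=n$. The forms $x^\top P_h(E)y$ and $x^\top Q_h(E)y$ have $\|H\|_F\le\sqrt T$ and $\|H\|\le1$. Take $u=Cn$ in (C.7).
- If $n\ge T$, then $d_1+d_2\le T$. The matrix $H$ of either form is the Kronecker product of a zero-padded $xy^\top$ and a coordinate projection in $\mathbb R^n$. Hence $\|H\|_F\le\sqrt n$ and $\|H\|\le1$. Take $u=CT$.

In both cases, a union bound gives a deviation of at most $C(\sqrt{nT}+\min\{n,T\})\le C\sqrt{nT}$. The number of statements depends only on $\alpha$, so large enough constants make their total failure probability at most $\delta/2$.

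*Proof of Lemma C.1.* Let $\Pi$ project onto the leading $j$ left singular vectors of $X+Z$, and put $a=\|(I-\Pi)X\|_F$. Then $a^2\ge R_j(X)=\|X^\circ\|_F^2$ and
$$
R_j(X+Z)=a^2+2\langle(I-\Pi)X,Z\rangle+\|Z\|_F^2-\|\Pi Z\|_F^2 .
$$
The matrix $(I-\Pi)X-X^\circ$ has rank at most $2j$ and Frobenius norm at most $2a$. Hence
$$
2|\langle(I-\Pi)X-X^\circ,Z\rangle|\le4a\sqrt{2j}\,\|Z\|\le a^2/2+16j\|Z\|^2 .
$$
Since $\|\Pi Z\|_F^2\le j\|Z\|^2$, the lemma follows. ∎

## Appendix D: Proof of Theorem 6.3

The average power of $\phi$ under a mixture of alternatives is at most $\alpha$ plus the total variation distance to any mixture of null laws. We also use that $\Delta_j(\Sigma)\ge2R_j(\Sigma_{A,B})$ for every fixed split.

### Step 1: Proof of part (a)

Let $n'=\lfloor n/2\rfloor$ and $x=c_1/T$ with $0<c_1\le1/4$. For a uniformly random $n'\times n'$ permutation matrix $P$, put
$$
\Sigma_P=I+M_P,\qquad M_P=\sqrt x\begin{pmatrix}0&P\\P^\top&0\end{pmatrix},
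$$
adding a zero row and column to $M_P$ if $n$ is odd. Then $\|\Sigma_P\|\le3/2$ and $\Delta_j(\Sigma_P)\ge2(n'-j)x\ge nx/2$. With $\Gamma=0$, these laws belong to $\mathcal A_j(2c_1n/(9T))$.

Let $\chi^2$ be the chi-square divergence of their mixture from the law with $N(0,I)$ columns. For independent $P$ and $P'$, a Gaussian integral gives
$$
1+\chi^2=\mathbb E\det(I-M_PM_{P'})^{-T/2}=\mathbb E\det(I-xP)^{-T}=\mathbb E\prod_{k\ge1}b_k^{N_k}.
$$
Here $N_k$ counts the $k$-cycles of $P$, and $b_k=(1-x^k)^{-T}\in[1,1+4Tx^k]$. By the cycle index formula, the last expectation is the coefficient of $y^{n'}$ in
$$
\exp\Big(\sum_k\frac{b_ky^k}{k}\Big)=\frac1{1-y}\exp\Big(\sum_k\frac{(b_k-1)y^k}{k}\Big).
$$
The exponential on the right has nonnegative coefficients, so
$$
1+\chi^2\le\exp\Big(\sum_k(b_k-1)\Big)\le e^{8c_1}.
$$
The total variation distance is at most $\sqrt{\chi^2}/2$, which is below $\eta$ for small $c_1$. This proves (a).

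### Step 2: Moment matching

Let $d=\lceil\log_2K\rceil+2\le5\log(2K)$. If $K<2d^4$, then $K/\log^4(2K)<1250$, and (b) follows from (a) after reducing $c$. We therefore assume $K\ge2d^4$.

Let $\mathcal V$ be the span of $1,x^3,\dots,x^d$ in $C[0,1]$. Markov's polynomial inequality, applied twice, gives $\|p''\|_\infty\le4d^4\|p\|_\infty$ for polynomials of degree at most $d$. For $v\in\mathcal V$, the polynomial $p=x^2-v$ has $p''(0)=2$. Thus $x^2$ is at distance at least $1/(2d^4)$ from $\mathcal V$.

By the Hahn–Banach and Riesz theorems, some signed measure of total variation one annihilates $\mathcal V$ and integrates $x^2$ to at least $1/(2d^4)$. Its total mass is zero, so it equals $(\nu_0-\nu_1)/2$ for probability measures $\nu_0,\nu_1$ on $[0,1]$.

Let $x_i$ and $y_i$ be the $i/K$-quantiles of $\nu_0$ and $\nu_1$, for $1\le i\le K$. By monotonicity, $\sum_ix_i^k-K\int x^k\,d\nu_0\in[0,1]$, and likewise for the $y_i$. Hence $g_k=\sum_i(x_i^k-y_i^k)$ satisfies
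$$
g_2\ge\frac K{d^4}-1\ge\frac K{2d^4},\qquad|g_k|\le1\quad(3\le k\le d),\qquad|g_k|\le K\quad(k>d).\tag{D.1}
$$

### Step 3: Construction of the priors

Put $a=\min\{1/2,(\eta/2)^{1/3}\}$. For a fixed integer $N\ge2j$, define $b>0$ by $Nb^2=a^2g_2$. Take $N$ so large that $b\le1/2$, $b\sqrt\omega\le1$ and $g_2b\le a$. Define two vectors in $\mathbb R^{K+N}$:
$$
h=\sqrt\omega\,(ax_1,\dots,ax_K,0,\dots,0),\qquad\tilde h=\sqrt\omega\,(ay_1,\dots,ay_K,b,\dots,b).
$$
Let $V$ be a uniformly random $n\times(K+N)$ matrix with orthonormal columns. Independently, let $\log\sigma$ be uniform on $[-u_n,u_n]$, with $u_n$ chosen in Step 4. Given $V$ and $\sigma$, draw the columns of $Y$ independently from $N(0,\sigma^2(I+V\operatorname{diag}(h)V^\top))$. This defines a mixture $\mathbb Q$ over $\mathcal P_0$. Define $\widetilde{\mathbb Q}$ in the same way with $\tilde h$.

Under $\widetilde{\mathbb Q}$, we regard the first $K$ directions as factors. The error covariance matrix is then $\Sigma=\sigma^2(I+b\sqrt\omega\,UU^\top)$, where $U$ holds the last $N$ columns of $V$. It satisfies $\|\Sigma\|\le2\sigma^2$.

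Let $A$ be the first $\lfloor n/2\rfloor$ units and $B$ the others. The Gram matrices of the two row blocks of $U$ converge to $I_N/2$ in probability. Hence the $N$ largest singular values of $\Sigma_{A,B}/\sigma^2$ converge to $b\sqrt\omega/2$. By (D.1),
$$
\frac{\Delta_j(\Sigma)}{\|\Sigma\|^2}\ge\frac{(N-j)b^2\omega}{8}-o_p(1)\ge\frac{a^2\omega K}{32\,d^4}-o_p(1).
$$
For $c\le a^2/(64\cdot5^4)$, the sampled law therefore lies in $\mathcal A_j(r_n)$ with probability tending to one.

### Step 4: Distance between the mixtures

For fixed $n$ and $T$, the law of $(Y/\|Y\|_F,\log\|Y\|_F)$ under either mixture approaches a product law in total variation as $u_n\to\infty$, with second factor uniform on $[-u_n,u_n]$. Indeed, shifting that uniform law by $s$ changes it by at most $\min\{1,|s|/(2u_n)\}$. Choose $u_n$ so that both approximation errors are at most $1/n$.

Both mixtures are invariant under orthogonal transformations from the left and from the right. The distance between the laws of $Y/\|Y\|_F$ thus equals the distance between the laws of the normalized eigenvalues of $YY^\top$. For these, we use the following result of Onatski, Moreira and Hallin (2014, Theorem 3 of the arXiv version).

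> Let $\Lambda_n(h)$ be the likelihood ratio, against $h=0$, of the eigenvalues of $YY^\top$ divided by their sum. Let the dimension of $h$ be fixed, $n/T\to\omega\in(0,\infty)$ and $\bar h<\sqrt\omega$. Under $h=0$, the process $\log\Lambda_n$, indexed by vectors with entries in $[0,\bar h]$, converges weakly to a Gaussian process $\mathcal L$ with $\mathbb E\mathcal L(h)=-\frac12\operatorname{Var}\mathcal L(h)$ and
> $$\operatorname{Cov}(\mathcal L(h),\mathcal L(h'))=-\frac12\sum_{i,l}\Big\{\log\Big(1-\frac{h_ih'_l}{\omega}\Big)+\frac{h_ih'_l}{\omega}\Big\}.$$

All entries of $h$ and $\tilde h$ lie in $[0,\sqrt\omega/2]$, so the result applies. Let $v^2=\operatorname{Var}(\mathcal L(h)-\mathcal L(\tilde h))$. Expanding the logarithm gives
$$
v^2=\sum_{k\ge2}\frac{(a^kg_k-Nb^k)^2}{2k}.
$$
The term $k=2$ vanishes by the choice of $b$. Using (D.1), $a^{d-2}\le1/K$ and $Nb^3=a^2g_2b\le a^3$, we obtain
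$$
v^2\le\frac13\Big(\sum_{k=3}^da^{2k}+K^2\sum_{k>d}a^{2k}+N^2\sum_{k\ge3}b^{2k}\Big)\le\frac43a^6 .
$$

The nonnegative variables $\Lambda_n(h)$, $\Lambda_n(\tilde h)$ and their limits all have mean one, so both sequences are uniformly integrable. With $\Phi$ the standard normal distribution function, it follows that
$$
\limsup_{n\to\infty}d_{\rm TV}(\mathbb Q,\widetilde{\mathbb Q})\le\tfrac12\,\mathbb E\big|e^{\mathcal L(h)}-e^{\mathcal L(\tilde h)}\big|=2\Phi(v/2)-1\le\frac v2\le a^3<\eta .
$$
Together with Step 3, this proves (b). ∎
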